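\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Superexponentially many graphs are determined by their chromatic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as, Pebody and Riordan conjectured that almost every graph is determined up to isomorphism by its chromatic polynomial. Graphs with this property have been sought since the 1970s, but the known families are small. To our knowledge, it was open whether there are even exponentially many such graphs on $n$ vertices.

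We prove that there are at least $2^{cn^2}$ of them, which is best possible apart from the value of the constant $c>0$. The proof adapts the ``localise, then decode'' strategy that Koval and Kwan used for graph spectra.
\end{abstract}

\maketitle

\section{Introduction}

In 1912, hoping to prove the four colour theorem, Birkhoff~\cite{Bir12} studied the number of proper $q$-colourings of a map as a function of $q$. For any graph $G$, this number is a polynomial $P_G(q)$, called the \emph{chromatic polynomial}. It reveals the numbers of vertices, edges and triangles of $G$, as well as the chromatic number. It does not always reveal $G$ itself: all trees on $n$ vertices have chromatic polynomial $q(q-1)^{n-1}$. In 1978, Chao and Whitehead~\cite{CW78} began the systematic study of those graphs for which it does.

\begin{definition}
Two (finite, simple) graphs are \emph{equivalent} if they have the same chromatic polynomial. A graph $G$ is \emph{chromatically unique} if every graph equivalent to $G$ is isomorphic to $G$. We write $u(n)$ for the number of unlabelled chromatically unique graphs on $n$ vertices.
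\end{definition}

The search for such graphs has produced a large literature; see the surveys of Koh and Teo~\cite{KT90,KT97} and Noy~\cite{Noy03}, and the book of Dong, Koh and Teo~\cite{DKT05}. The central conjecture is due to Bollob\'as, Pebody and Riordan~\cite{BPR00}.

\begin{conjecture}\label{conj:BPR}
Almost all graphs are chromatically unique. That is, $u(n)=(1-o(1))2^{\binom n2}/n!$.
\end{conjecture}

\begin{remark}
Small cases give little support to Conjecture~\ref{conj:BPR}: only 7270 of the 274668 graphs on nine vertices are chromatically unique~\cite{OEIS}. Also, Makowsky and Zhang~\cite{MZ19} disproved the analogous statement for $r$-uniform hypergraphs with $r\ge3$.
\end{remark}

The conjecture predicts that $\log u(n)$ has order $n^2$, and the known examples fall far short of this. They include various complete multipartite graphs, generalised theta graphs, and complements of unions of paths and cycles (see~\cite{DKT05}). Such families are indexed by integer partitions, so they have $e^{O(\sqrt n)}$ members on $n$ vertices. We are not aware of any exponential lower bound on $u(n)$. Exponential lower bounds on the number of \emph{distinct} chromatic polynomials were proved by Agol and Krushkal~\cite{AK19} and by Miyazaki, Pohoata and Zheng~\cite{MPZ25}. However, for that problem one only needs to tell the members of a family apart from each other, whereas here they must be told apart from all other graphs.

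In this paper we determine the order of magnitude of $\log u(n)$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that $u(n)\ge 2^{cn^2}$ for all sufficiently large $n$. Consequently, $\log u(n)=\Theta(n^2)$.
\end{theorem}

\begin{remark}
The constant $c$ coming from our proof is extremely small, as we have favoured a short argument over an efficient one. Conjecture~\ref{conj:BPR} itself remains open.
\end{remark}

Our starting point is the theorem of Koval and Kwan~\cite{KK24} that exponentially many graphs are determined by their adjacency spectrum. They store a binary string along a long cycle, and argue in two steps. First they \emph{localise}, showing that any graph with the same invariant has the same general shape. Then they \emph{decode} the string one symbol at a time, using divisibility by powers of 2 to separate the next symbol from those not yet known. We follow the same plan, but we store a binary matrix in a dense graph, and attach a bounded number of very long paths. The tools of~\cite{KK24} (the matrix-tree theorem and the theory of line graphs) do not apply to the chromatic polynomial. Our main new ingredient is a theorem showing that long paths must reappear, with exactly the same lengths, in every equivalent graph.

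\subsection{Further directions}
Our graphs consist mostly of vertices of degree 2, so they look nothing like random graphs. We mention some problems that may be more accessible than Conjecture~\ref{conj:BPR}.
\begin{itemize}
\item Is $u(n)=2^{(1/2-o(1))n^2}$? Our method cannot show this, because each path must be longer than everything attached before it.
\item Are there $2^{\Omega(n^2)}$ chromatically unique bipartite graphs? Our decoding step relies on a large clique.
\item Are there exponentially many chromatically unique planar graphs?
\end{itemize}

\section{Proof overview}\label{sec:overview}

Throughout, $|G|$ is the number of vertices of $G$, colourings are proper, and 2-connected graphs have at least three vertices. When we contract an edge or identify vertices, we merge any parallel edges that arise.

A single chromatic polynomial is hard to interpret. It is much easier to work with the chromatic polynomials of several closely related graphs, because we can take differences and ratios. So, the first part of the proof packs many chromatic polynomials into one, in a way that no other graph can imitate. The second part designs graphs that can be reconstructed from this richer information.

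\subsection{Long ears and marked graphs}
To \emph{add an ear} of length $\ell\ge2$ on a pair of distinct vertices is to join them by a path with $\ell$ edges, whose internal vertices are new.

\begin{definition}
A \emph{marked graph} is a graph $K$ together with a sequence $e_1,\dots,e_k$ of distinct pairs of non-adjacent vertices. For $S\subseteq[k]$, let $P_{K,S}(q)$ be the number of $q$-colourings of $K$ in which $e_i$ is monochromatic for every $i\in S$. Two marked graphs $K,K'$, each with $k$ marked pairs, are \emph{strongly equivalent} if $P_{K,S}=P_{K',S}$ for all $S\subseteq[k]$.

For $\vec\ell=(\ell_1,\dots,\ell_k)$, let $K(\vec\ell)$ be the graph obtained by adding an ear of length $\ell_i$ on each $e_i$. Write $v_j=|K|+\sum_{i\le j}(\ell_i-1)$. We say that $\vec\ell$ is \emph{lacunary} for $K$ if $\ell_j\ge10v_{j-1}$ for all $j\in[k]$.
\end{definition}

There is one obvious obstacle to reconstruction. If a graph is formed by gluing two graphs along an edge, then its chromatic polynomial does not depend on which edges were used. We need to exclude this situation at the level of polynomials.

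\begin{definition}
A graph $G$ is \emph{indecomposable} if it is 2-connected, and there are no 2-connected graphs $B_1,B_2$ with $q(q-1)P_G=P_{B_1}P_{B_2}$. A marked graph $K$ is \emph{robust} if every graph obtained from $K$ by turning some (possibly none) of the marked pairs into edges is indecomposable.
\end{definition}

\begin{theorem}\label{thm:ears}
Let $K$ be a robust marked graph, and let $\vec\ell$ be lacunary for $K$.
\begin{enumerate}
\item Every graph equivalent to $K(\vec\ell)$ has the form $K'(\vec\ell)$ for some marked graph $K'$.
\item If $K'(\vec\ell)$ is equivalent to $K(\vec\ell)$, then $K'$ is strongly equivalent to $K$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:ears} in Section~\ref{sec:ears}. After a change of variable, a very long ear makes consecutive coefficients of the chromatic polynomial equal. The main point is a converse to this observation, which we deduce from a monotonicity theorem of Juhnke-Kubitzke and Le~\cite{JL18}.

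\subsection{Frames and probes}
We next define the marked graphs to which Theorem~\ref{thm:ears} will be applied.

\begin{definition}\label{def:frame}
Let $m,M$ be positive integers, with $m$ even. Fix seven disjoint sets $W_1,W_2,X,Y,U_1,U_2,U_3$, called \emph{types}, with
\[|W_1|=|W_2|=M,\qquad |X|=|Y|=2m,\qquad |U_1|=m,\qquad |U_2|=3m,\qquad |U_3|=2m.\]
Put $V=W_1\cup W_2\cup X\cup Y$ and $U=U_1\cup U_2\cup U_3$. A union of types is \emph{large} if it contains $W_1$ or $W_2$, so there are $96$ large sets. An \emph{$(m,M)$-frame} is a marked graph of the following form.
\begin{itemize}
\item Its vertices are the elements of $V\cup U$, together with 97 \emph{probes}: a vertex $z_I$ for each large set $I$, and one more vertex $z_*$.
\item $V$ is a clique and $U$ is an independent set.
\item The neighbourhood of $z_I$ is $I$, and the neighbourhood of $z_*$ is $V\cup U$.
\item The marked pairs are the $\binom{97}2$ pairs of probes, in some fixed order.
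\end{itemize}
The edges between $U$ and $V$ are arbitrary. We describe them by giving, for each $u\in U$, the \emph{list} $L(u)$ of vertices in $V$ which are \emph{not} adjacent to $u$.
\end{definition}

\begin{definition}\label{def:coded}
A matrix $A\in\{0,1\}^{m\times m}$ is \emph{balanced} if all its row and column sums are $m/2$. Write $X=\{x_1,\dots,x_{2m}\}$ and $Y=\{y_1,\dots,y_{2m}\}$. For balanced $A$, the \emph{coded frame} $K_A$ has the following lists.
\begin{itemize}
\item For each $d\in[m]$, one vertex of $U_1$ has list $\{x_1,\dots,x_{2d}\}$.
\item For each $d\in[m]$, three vertices of $U_2$ have list $X\cup\{y_1,\dots,y_{2d}\}$.
\item For each $s\in[2m]$, one vertex of $U_3$ has list $\{y_s\}\cup\{x_r:A_{\lceil r/2\rceil,\lceil s/2\rceil}=1\}$.
\end{itemize}
\end{definition}

Here $U_3$ stores the matrix, while $U_1$ and $U_2$ provide addresses for its rows and columns. The localisation and decoding steps for frames are as follows.

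\begin{lemma}\label{lem:localise}
Any marked graph which is strongly equivalent to an $(m,M)$-frame is itself an $(m,M)$-frame, after renaming its vertices.
\end{lemma}

\begin{lemma}\label{lem:decode}
If an $(m,M)$-frame is strongly equivalent to $K_A$, then it is isomorphic to $K_A$ by an isomorphism fixing every probe. Moreover, $K_{A'}$ is strongly equivalent to $K_A$ only if $A'=A$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:frames}. The idea of the decoding is to let one probe share its colour with some $x\in X$, and another with some $y\in Y$. These two probes interact only through the entry of $A$ addressed by $(x,y)$. Summing over $x$ and $y$ gives a rational function, in which the rows of $A$ are separated by poles and the entries of each row are separated by powers of 2.

The sets $W_1$ and $W_2$ carry no information. Their purpose is the following lemma, proved in Section~\ref{sec:robust}.

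\begin{lemma}\label{lem:robust}
There is a positive integer $C$ such that every $(m,Cm)$-frame is robust.
\end{lemma}

\subsection{Superexponentially many chromatically unique graphs}
The main theorem follows quickly from these statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\binom{97}2$, and let $m$ be the largest even integer such that $N=(2C+10)m+97$ satisfies $11^kN\le n$. Then $m=\Omega(n)$, and $(m,Cm)$-frames have $N$ vertices. Starting with $v_0=N$, put $\ell_j=10v_{j-1}$ for $j<k$, and $\ell_k=n-v_{k-1}+1$. Since $v_{k-1}\le11^{k-1}N\le n/11$, the sequence $\vec\ell$ is lacunary, and each graph $K_A(\vec\ell)$ has exactly $n$ vertices.

By Theorem~\ref{thm:ears} and Lemma~\ref{lem:robust}, any graph equivalent to $K_A(\vec\ell)$ has the form $K'(\vec\ell)$, with $K'$ strongly equivalent to $K_A$. By Lemmas~\ref{lem:localise} and~\ref{lem:decode}, there is an isomorphism from $K'$ to $K_A$ taking the $i$-th marked pair to the $i$-th marked pair for every $i$. So $K_A(\vec\ell)$ is chromatically unique. Theorem~\ref{thm:ears}(2) and Lemma~\ref{lem:decode} also show that different matrices $A$ give non-isomorphic graphs. Finally, there are at least $2^{m^2/4}$ balanced matrices, since $\left(\begin{smallmatrix}D&\overline D\\ \overline D&D\end{smallmatrix}\right)$ is balanced for any $(m/2)\times(m/2)$ zero-one matrix $D$ with entrywise complement $\overline D$.
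\end{proof}

\section{Preliminaries}

The facts about chromatic polynomials in this section are standard, and most can be found in~\cite{DKT05}. For those about connectivity, see~\cite{Oxl11}.

\subsection{Basic observations}
Writing $\kappa(D)$ for the number of components of the spanning subgraph with edge set $D$, inclusion-exclusion gives
\begin{equation}\label{eq:expansion}
P_G(q)=\sum_{D\subseteq E(G)}(-1)^{|D|}q^{\kappa(D)}.
\end{equation}

\begin{fact}\label{fact:basic}
Equivalent graphs have the same numbers of vertices, edges, triangles and components. If one of them is 2-connected, so is the other.
\end{fact}

Let $\varphi_\ell(q)=((q-1)^\ell-(-1)^\ell)/q$, a polynomial of degree $\ell-1$. Given the colours of the ends of an ear of length $\ell$, its interior can be coloured in $\varphi_\ell(q)$ ways if these colours differ, and in $\varphi_\ell(q)+(-1)^\ell$ ways if they agree. This yields the following well-known expansion (compare~\cite{RW99}).

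\begin{fact}\label{fact:ears}
For any marked graph $K$,
\[P_{K(\vec\ell)}=\sum_{S\subseteq[k]}P_{K,S}\prod_{i\in S}(-1)^{\ell_i}\prod_{i\notin S}\varphi_{\ell_i}.\]
\end{fact}

Recall that every block of a connected graph (with at least two vertices) is either a bridge or 2-connected.

\begin{fact}\label{fact:connectivity}
Let $G$ be 2-connected.
\begin{enumerate}
\item If $|G|\ge4$, then $G/e$ is 2-connected for some edge $e$.
\item For any edge $e$, the blocks of $G-e$ form a chain running from one end of $e$ to the other. In particular, every cycle through $e$ contains all the bridges of $G-e$.
\end{enumerate}
\end{fact}

\begin{theorem}[Whitney~\cite{Whi32}]\label{thm:whitney}
Let $\Gamma$ be a 3-connected graph and let $\Gamma'$ be a graph without isolated vertices. Any bijection $E(\Gamma)\to E(\Gamma')$ under which the cycles of $\Gamma$ correspond exactly to the cycles of $\Gamma'$ is induced by an isomorphism.
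\end{theorem}

\subsection{The $h$-polynomial}
For a connected graph $G$ on $n$ vertices, define the polynomial $h_G(w)=\sum_ih_i(G)w^i$ by
\[P_G(q)=q(q-1)^{n-1}h_G(w),\qquad w=\frac1{1-q}.\]
Its coefficients form the $h$-vector of the broken circuit complex of $G$. Let $g_i(G)=h_i(G)-h_{i-1}(G)$ be the coefficient of $w^i$ in $(1-w)h_G(w)$. Note that $g_0(G)=h_0(G)=1$.

\begin{fact}[see {\cite[Section~2.2]{JL18}}]\label{fact:h}
Let $G$ be a connected graph with at least two vertices.
\begin{enumerate}
\item We have $h_G=\prod_Bh_B$, where $B$ ranges over the blocks of $G$, and $\deg h_B=|B|-2$ for each block.
\item If $G$ is obtained by gluing connected graphs $G_1,G_2$ along an edge, then $h_G=h_{G_1}h_{G_2}$.
\item If the edge $e$ is not a bridge, then $h_G=h_{G-e}+wh_{G/e}$.
\end{enumerate}
\end{fact}

By (1), two 2-connected graphs are equivalent if and only if they have the same $h$-polynomial. Likewise, a 2-connected graph $G$ is indecomposable if and only if there are no 2-connected graphs $B_1,B_2$ with $h_G=h_{B_1}h_{B_2}$.

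The next theorem was proved for all loopless matroids representable in characteristic zero (which includes the cycle matroids of graphs), using a log-concavity theorem of Huh~\cite{Huh15}.

\begin{theorem}[Juhnke-Kubitzke and Le~\cite{JL18}]\label{thm:flawless}
If $G$ is connected and $s=\deg h_G$, then
\[h_0(G)\le h_1(G)\le\dots\le h_{\lfloor s/2\rfloor}(G).\]
\end{theorem}

\subsection{Chromatic roots}
We also need to know that small graphs have small chromatic roots.

\begin{theorem}[Sokal~\cite{Sok01}]\label{thm:sokal}
If $G$ has maximum degree at most $\Delta$, then every complex root of $P_G$ has modulus at most $8\Delta$.
\end{theorem}

\section{Recognising long ears with the chromatic polynomial}\label{sec:ears}

In this section we prove Theorem~\ref{thm:ears}.

\subsection{Flat $h$-vectors}
We first record the effect of an edge that lies on no short cycle. (Exact formulas of this kind, for series classes in matroids, appear in~\cite[Section~3]{JL18}.)

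\begin{lemma}\label{lem:long}
Let $e$ be an edge of a 2-connected graph $G$, and suppose every cycle through $e$ has length at least $L$. Then $g_j(G)=h_j(G-e)$ for $0\le j\le L-2$.
\end{lemma}

\begin{proof}
Let $n=|G|$. By \eqref{eq:expansion},
\[P_G(q)-(1-1/q)P_{G-e}(q)=\sum_{D\subseteq E(G-e)}(-1)^{|D|}\left(q^{\kappa(D)-1}-q^{\kappa(D\cup\{e\})}\right).\]
A term vanishes unless $D$ contains a path between the ends of $e$, in which case $\kappa(D)\le n-L+1$. So the right-hand side has degree at most $n-L+1$. Dividing by $q(q-1)^{n-1}$, and using $1-1/q=1/(1-w)$, we obtain $(1-w)h_G(w)=h_{G-e}(w)+O(w^{L-1})$ as $w\to0$.
\end{proof}

So a long ear forces many of the $g_j$ to vanish. The next lemma goes in the other direction.

\begin{lemma}\label{lem:flat}
Let $G$ be a 2-connected graph on $n$ vertices, and suppose $g_i(G)\le0$ for some $1\le i<n/4$. Then $G$ has an edge $e$ such that $G-e$ has at least $n-4i$ bridges.
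\end{lemma}

\begin{proof}
Using Fact~\ref{fact:connectivity}(1), choose 2-connected graphs $G=G_0,G_1,\dots,G_i$ with $G_{j+1}=G_j/f_j$ for some edge $f_j$ of $G_j$. By Fact~\ref{fact:h}(3), we have $g_{i-j}(G_j)=g_{i-j}(G_j-f_j)+g_{i-j-1}(G_{j+1})$. Since $g_0(G_i)=1$, summing gives
\[g_i(G)=1+\sum_{j=0}^{i-1}g_{i-j}(G_j-f_j).\]
Hence there is $j<i$ such that the connected graph $F=G_j-f_j$ has $g_{i-j}(F)<0$. By Theorem~\ref{thm:flawless} and Fact~\ref{fact:h}(1), the blocks $B$ of $F$ satisfy
\[\sum_B(|B|-2)=\deg h_F\le2(i-j)-1.\]
Also $\sum_B(|B|-1)=n-j-1$, and $|B|-1\le2(|B|-2)$ unless $B$ is a bridge. So the number of bridges of $F$ is at least
\[n-j-1-2\big(2(i-j)-1\big)=n-4i+3j+1.\]

Let $\Sigma$ be the set of these bridges. Deleting any two of them splits $F$ into three components, and therefore disconnects $G_j$. By Fact~\ref{fact:connectivity}(2), $\Sigma$ lies on a cycle of $G_j$, so each vertex meets at most two edges of $\Sigma$. At most $j$ vertices of $G_j$ were formed by contraction. Discarding the edges of $\Sigma$ that meet these vertices leaves a set $\Sigma'$ of at least $n-4i+1$ edges.

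Each edge of $\Sigma'$ comes from a unique edge of $G$, so deleting any two of them also disconnects $G$. Thus, for any $e\in\Sigma'$, all other edges of $\Sigma'$ are bridges of $G-e$.
\end{proof}

\subsection{Removing one ear}
The bridges given by Lemma~\ref{lem:flat} need not form a single path, and we only know their number approximately. Indecomposability resolves both issues.

\begin{lemma}\label{lem:one-ear}
Let $H$ be an indecomposable graph on $v$ vertices. Let $G$ be obtained by adding an ear of length $\ell\ge10v$ on a non-adjacent pair $ab$ of $H$.
\begin{enumerate}
\item Every graph $G'$ equivalent to $G$ is obtained from a 2-connected graph $H'$ by adding an ear of length $\ell$ on a non-adjacent pair $a'b'$, where $H'+a'b'$ is equivalent to $H+ab$.
\item $G$ is indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $G$ is 2-connected and has $n=v+\ell-1$ vertices. Applying Lemma~\ref{lem:long} to an edge of the ear, and using Fact~\ref{fact:h}(1), we get
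\begin{equation}\label{eq:g}
g_j(G)=h_j(H)\qquad\text{for }0\le j\le\ell.
\end{equation}
In particular $g_v(G)=0$, because $\deg h_H=v-2$.

For (1), note that $G'$ is 2-connected and $h_{G'}=h_G$. By Lemma~\ref{lem:flat}, there is an edge $e$ such that $G'-e$ has at least $n-4v\ge7v-1$ bridges. Every cycle through $e$ then has length at least $7v$. So Lemma~\ref{lem:long} and \eqref{eq:g} give $h_j(G'-e)=h_j(H)$ for $j\le7v-2$. The degree of $h_{G'-e}$ is $n-1$ minus the number of blocks of $G'-e$, so it is less than $4v$. We conclude that $h_{G'-e}=h_H$.

This polynomial is not constant, so $G'-e$ has a 2-connected block $H'$. If there were other 2-connected blocks, we could glue them together along edges to get a 2-connected graph $B$ with $h_H=h_{H'}h_B$. This is impossible, as $H$ is indecomposable. So all other blocks are bridges, $H'$ is equivalent to $H$, and in particular $|H'|=v$. By Fact~\ref{fact:connectivity}(2), $G'$ is obtained from $H'$ by adding an ear on some pair $a'b'$. Counting vertices, this ear has length exactly $\ell$.

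Now Fact~\ref{fact:ears} (with $k=1$) shows that the number of $q$-colourings of $H'$ in which $a'b'$ is monochromatic equals the corresponding number for $H$ and $ab$. This number is positive for large $q$, so $a'$ and $b'$ are non-adjacent. Subtracting it from $P_{H'}=P_H$ shows that $H'+a'b'$ is equivalent to $H+ab$.

For (2), suppose that $h_G=h_{B_1}h_{B_2}$ for 2-connected graphs $B_1,B_2$. Any graph obtained by gluing $B_1$ and $B_2$ along an edge is equivalent to $G$. So by (1) it contains an ear of length $\ell$, whose ends are non-adjacent and have degree at least 3.

Fix one such gluing. The ends of the shared edge have degree at least 3, so they are not internal to the ear, and we may assume the ear lies in $B_1$. If $B_1$ were a cycle, the ends of the ear would have to be the ends of the shared edge, which are adjacent. So $B_1$ is not a cycle, and its vertices of degree 2 induce a disjoint union of paths. One of these paths, say $Q$, has at least $\ell-1$ vertices.

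Now glue $B_2$ to $B_1$ along a middle edge of $Q$ instead. In the resulting graph, a path consisting of vertices of degree 2 either avoids $Q$, and has at most $n-(\ell-1)=v$ vertices, or lies within one half of $Q$, and has at most $n/2$ vertices. Both numbers are less than $\ell-1$, so there is no ear of length $\ell$. This is a contradiction.
\end{proof}

\subsection{Removing all the ears}

\begin{proof}[Proof of Theorem~\ref{thm:ears}]
For $0\le j\le k$, let $G_j$ be obtained from $K$ by adding the first $j$ ears, and turning $e_{j+1},\dots,e_k$ into edges. For $j\ge1$ let $H_j=G_{j-1}-e_j$. Then $|H_j|=v_{j-1}$, and $G_j$ is obtained from $H_j$ by adding an ear of length $\ell_j$ on $e_j$. Starting from the indecomposable graph $K+e_{j+1}+\dots+e_k$ and applying Lemma~\ref{lem:one-ear}(2) a total of $j-1$ times, we see that $H_j$ is indecomposable.

For (1), let $G_k'$ be equivalent to $G_k=K(\vec\ell)$. For $j=k,\dots,1$ in turn, Lemma~\ref{lem:one-ear}(1) gives an ear of length $\ell_j$ in $G'_j$, on a non-adjacent pair $e'_j$, such that replacing this ear by the edge $e_j'$ yields a graph $G'_{j-1}$ equivalent to $G_{j-1}$. Both ends of $e'_j$ have degree at least 3 in $G'_{j-1}$, because $G'_{j-1}-e'_j$ is 2-connected. Each later step only deletes vertices of degree 2 (with their edges), and preserves the degrees of all remaining vertices. So $e'_1,\dots,e'_k$ survive as distinct edges of $G'_0$. Let $K'$ be obtained from $G_0'$ by deleting these edges and marking the corresponding pairs. Then $G'_k=K'(\vec\ell)$.

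For (2), note that $|K'|=|K|$. By Fact~\ref{fact:ears},
\begin{equation}\label{eq:digits}
\sum_{S\subseteq[k]}\pm(P_{K,S}-P_{K',S})\prod_{i\notin S}\varphi_{\ell_i}=0.
\end{equation}
Each nonzero difference $P_{K,S}-P_{K',S}$ is a polynomial of degree between $0$ and $|K|$. If $j$ is the largest element of the symmetric difference of two sets $S\ne S'$, then the degrees of the corresponding products differ by at least
\[(\ell_j-1)-\sum_{i<j}(\ell_i-1)=\ell_j-1-v_{j-1}+|K|>|K|.\]
So the nonzero terms of \eqref{eq:digits} have distinct degrees, which means there are none.
\end{proof}

\section{Distinguishing coded frames with probes}\label{sec:frames}

In this section we prove Lemmas~\ref{lem:localise} and~\ref{lem:decode}.

\subsection{Localising to frames}

\begin{proof}[Proof of Lemma~\ref{lem:localise}]
Let $K'$ be strongly equivalent to a frame $K$. Taking $S=\emptyset$ shows that $|K'|=|K|$. We recover the structure of $K'$ in three steps.

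\begin{claim}
We can name 97 vertices of $K'$ after the probes of $K$, in such a way that the two sequences of marked pairs coincide.
\end{claim}

\begin{proof}
In any marked graph, $P_{K,S}$ is either zero or the chromatic polynomial of the graph obtained by identifying the two vertices of $e_i$ for each $i\in S$. In the latter case its degree is $|K|-|S|$ if and only if the pairs indexed by $S$ form a forest. In a frame the probes are independent, so $P_{K,S}=P_{K',S}$ is never zero. Hence the same index sets give forests, and therefore cycles, among the marked pairs of $K$ and of $K'$. The marked pairs of $K$ form a complete graph on 97 vertices, so Theorem~\ref{thm:whitney} applies.
\end{proof}

Marked pairs are non-adjacent, so the probes are independent in $K'$. Write $N'(z)$ for the neighbourhood of a probe $z$ in $K'$.

\begin{claim}
We can name the other vertices of $K'$ by the elements of $V\cup U$, in such a way that every probe has the same neighbourhood in $K'$ as in $K$.
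\end{claim}

\begin{proof}
Identifying two probes reduces the number of edges by their number of common neighbours. By Fact~\ref{fact:basic}, this number is the same in $K$ and $K'$. Considering $z_*$ and $z_{V\cup U}$, we see that $N'(z_*)$ consists of all the non-probes. Considering the other pairs then gives
\[|N'(z_I)|=|I|,\qquad|N'(z_I)\cap N'(z_J)|=|I\cap J|\]
for all large sets $I,J$. In particular, the map $I\mapsto N'(z_I)$ preserves containment and disjointness.

For $T\in\{W_1,W_2\}$ put $T'=N'(z_T)$, and for any other type $T$ put $T'=N'(z_{T\cup W_1})\cap N'(z_{T\cup W_2})$. Then $|T'|=|T|$, and $T'\subseteq N'(z_I)$ for every large set $I\supseteq T$. Any two distinct types are contained in disjoint large sets, so the seven sets $T'$ are disjoint. Comparing sizes, $N'(z_I)$ is the union of the sets $T'$ with $T\subseteq I$. So it suffices to identify each $T'$ with $T$.
\end{proof}

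For a set $Z$ of probes other than $z_*$, let $K\langle Z\rangle$ be the subgraph of $K$ induced by $V\cup U\cup\{z_*\}\cup Z$, and define $K'\langle Z\rangle$ similarly. Deleting a probe has the same effect as identifying it with $z_*$. So
\begin{equation}\label{eq:deletion}
K\langle Z\rangle\text{ and }K'\langle Z\rangle\text{ are equivalent, for every }Z.
\end{equation}

\begin{claim}
In $K'$, the set $V$ is a clique and the set $U$ is independent.
\end{claim}

\begin{proof}
For a large set $I$, the number $e(I)$ of edges inside $I$ is the difference between the triangle counts of $K\langle z_I\rangle$ and $K\langle\emptyset\rangle$, and likewise in $K'$. By \eqref{eq:deletion}, it is the same in both graphs. Taking $I=V$ shows that $V$ is a clique in $K'$. Then, in both graphs,
\[e(U)=e(W_1\cup U)+e(W_2\cup U)-e(W_1\cup W_2\cup U)+M^2,\]
so $e(U)=0$ in $K'$.
\end{proof}

Together, the three claims say that $K'$ is a frame.
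\end{proof}

\subsection{What the probes measure}
Put $t=q-|V|-1$. Given a frame, for $u\in U$, $v\in V$ and $i\in\{1,2,3\}$, define
\[\lambda_u=t+|L(u)|,\qquad\omega_i(v)=\prod_{u\in U_i:\,v\in L(u)}\left(1-\frac1{\lambda_u}\right).\]

\begin{lemma}\label{lem:statistics}
The following rational functions of $t$ agree for strongly equivalent $(m,M)$-frames:
\begin{enumerate}
\item $\prod_{u\in U_i}(1-1/\lambda_u)$, for each $i$;
\item $\sum_{v\in T}\omega_i(v)$, for each $i$ and each type $T\subseteq V$;
\item $\displaystyle\sum_{x\in X}\sum_{y\in Y}\omega_1(x)\,\omega_2(y)\prod_{u\in U_3}\left(1-\frac{|L(u)\cap\{x,y\}|}{\lambda_u}\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:deletion}, it suffices to express these functions in terms of the ratios $R(Z)=P_{K\langle Z\rangle}/P_{K\langle\emptyset\rangle}$. Let $q$ be a large integer. We colour $K\langle Z\rangle$ by first colouring the clique $V\cup\{z_*\}$, then $Z$, and then $U$. After the first stage there are $t$ unused colours. A vertex $u\in U$ has $\lambda_u$ available colours, namely the unused ones and those appearing on $L(u)$. In the second stage it loses any of these that appear on an adjacent probe.

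For $T\in\{\emptyset,W_1,W_2,X,Y\}$ and a union of types $J\subseteq U$, let $z(T,J)$ be the probe with neighbourhood $(V\setminus T)\cup J$, which is a large set. This probe can take the colour of $z_*$, an unused colour, or the colour of a vertex in $T$. Therefore
\[R\big(z(T,U_i)\big)=1+t\prod_{u\in U_i}\left(1-\frac1{\lambda_u}\right)+\sum_{v\in T}\omega_i(v).\]
Taking $T=\emptyset$ gives (1), and then (2) follows.

Next, let $J_1=U_1\cup U_3$ and $J_2=U_2\cup U_3$, and write $R_{T,T'}=R(\{z(T,J_1),z(T',J_2)\})$. Replacing $z(T,J)$ by $z(\emptyset,J)$ just forbids the colours on $T$. So, by inclusion-exclusion, $R_{X,Y}-R_{\emptyset,Y}-R_{X,\emptyset}+R_{\emptyset,\emptyset}$ is the contribution to $R_{X,Y}$ from colourings in which the first probe has the colour of some $x\in X$ and the second has the colour of some $y\in Y$. This contribution is the expression in (3).
\end{proof}

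\subsection{Decoding a coded frame}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Let $K'$ be a frame which is strongly equivalent to $K_A$. We are free to permute the names of vertices within each type of $K'$.

\begin{claim}\label{claim:sizes}
For each $i$, the multiset of list sizes in $U_i$ is the same in $K'$ and $K_A$.
\end{claim}

\begin{proof}
Let $f$ and $\tilde f$ be the polynomial $\prod_{u\in U_i}\lambda_u$ for $K_A$ and $K'$, respectively. Lemma~\ref{lem:statistics}(1) says that $f(t-1)/f(t)=\tilde f(t-1)/\tilde f(t)$. So $f/\tilde f$ is a periodic rational function, and hence constant. Both polynomials are monic, so they are equal.
\end{proof}

\begin{claim}\label{claim:addresses}
No list in $K'$ meets $W_1\cup W_2$. After renaming vertices, the vertices of $U_1\cup U_2$ have the same lists in $K'$ as in $K_A$.
\end{claim}

\begin{proof}
As $t\to\infty$, we have
\begin{equation}\label{eq:moments}
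\sum_{v\in T}\omega_i(v)=|T|-\sum_{u\in U_i}\frac{|L(u)\cap T|}{\lambda_u}+\frac1{t^2}\sum_{\{u,u'\}\in\binom{U_i}2}|L(u)\cap L(u')\cap T|+O(t^{-3}).
\end{equation}
By Lemma~\ref{lem:statistics}(2), comparing coefficients of $1/t$ shows that $\sum_{u\in U_i}|L(u)\cap T|$ is the same in both frames. Whenever this sum is zero or $|U_i||T|$, it determines every $L(u)\cap T$. So in $K'$, no list meets $W_1\cup W_2$, the lists in $U_1$ are subsets of $X$, and the lists in $U_2$ contain $X$.

Now sum \eqref{eq:moments} over the four types $T\subseteq V$. The second term then depends only on the list sizes, so by Claim~\ref{claim:sizes}, the sum of $|L(u)\cap L(u')|$ over pairs in $U_i$ is the same in both frames. This sum is at most the sum of $\min(|L(u)|,|L(u')|)$, with equality precisely when the lists form a chain under inclusion. For $i\in\{1,2\}$ equality holds in $K_A$, and hence in $K'$. A chain of sets is determined up to renaming by their sizes, so the claim follows.
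\end{proof}

By Claim~\ref{claim:sizes}, all lists in $U_3$ have size $m+1$. Write $\lambda=t+m+1$ and $\rho=1-1/\lambda$.

\begin{claim}\label{claim:columns}
In $K'$, each $x\in X$ lies in the lists of exactly $m$ vertices of $U_3$, and each $y\in Y$ lies in the list of exactly one vertex $u_y\in U_3$.
\end{claim}

\begin{proof}
If $v$ lies in the lists of $d$ vertices of $U_3$, then $\omega_3(v)=\rho^d$. Distinct powers of $\rho$ are linearly independent, so Lemma~\ref{lem:statistics}(2) determines the multiset of these numbers $d$ on each type. The statement holds in $K_A$ because $A$ is balanced, so it holds in $K'$.
\end{proof}

For $i,j\in[m]$, let $N_{ij}\in\{0,\dots,4\}$ be the number of pairs $(x,y)\in\{x_{2i-1},x_{2i}\}\times\{y_{2j-1},y_{2j}\}$ such that $x\in L(u_y)$ in $K'$. The corresponding number in $K_A$ is $4A_{ij}$.

\begin{claim}\label{claim:matrix}
$N_{ij}=4A_{ij}$ for all $i,j\in[m]$.
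\end{claim}

\begin{proof}
By Claim~\ref{claim:addresses}, in both frames $\omega_1(x_{2i-1})=\omega_1(x_{2i})=\alpha_i$ and $\omega_2(y_{2j-1})=\omega_2(y_{2j})=\beta_j$, where
\[\alpha_i(t)=\prod_{d=i}^m\frac{t+2d-1}{t+2d},\qquad\beta_j(t)=\prod_{d=j}^m\left(\frac{t+2m+2d-1}{t+2m+2d}\right)^3.\]
By Claim~\ref{claim:columns}, the product over $U_3$ in Lemma~\ref{lem:statistics}(3) equals $\rho^{m+1}$ if $x\notin L(u_y)$. Otherwise it equals $\rho^{m-1}(1-2/\lambda)=\rho^{m+1}-\rho^{m-1}/\lambda^2$. So, writing $E_{ij}=N_{ij}-4A_{ij}$, Lemma~\ref{lem:statistics}(3) gives
\[\sum_{i,j\in[m]}E_{ij}\,\alpha_i(t)\,\beta_j(t)=0.\]

Suppose that the matrix $E$ is nonzero, and let $i$ index its first nonzero row. At $t=-2i$, the function $\alpha_i$ has a simple pole, whereas $\alpha_{i+1},\dots,\alpha_m$ and all the $\beta_j$ are finite. Taking the residue there, we obtain
\begin{equation}\label{eq:row}
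\sum_{j=1}^mE_{ij}\,\beta_j(-2i)=0.
\end{equation}

Let $\nu$ denote the 2-adic valuation. Each factor in $\beta_j(-2i)$ is the cube of a fraction with an odd numerator and a positive even denominator. Hence $\nu(\beta_{j+1}(-2i))\ge\nu(\beta_j(-2i))+3$ for $j<m$. On the other hand, $|E_{ij}|\le4$, so each nonzero $E_{ij}$ has $0\le\nu(E_{ij})\le2$. Thus the first nonzero term in \eqref{eq:row} has strictly smaller valuation than all the others, and the sum cannot vanish. This contradiction proves the claim.
\end{proof}

Every $N_{ij}$ is now 0 or 4, so $x_r\in L(u_{y_s})$ if and only if $A_{\lceil r/2\rceil,\lceil s/2\rceil}=1$. Together with $y_s$, this accounts for all $m+1$ elements of $L(u_{y_s})$. In particular the $2m$ vertices $u_{y_s}$ are distinct, so they exhaust $U_3$, and their lists are those in Definition~\ref{def:coded}. Hence $K'=K_A$ after renaming vertices within types.

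Finally, if $K'=K_{A'}$, then no renaming is needed in Claim~\ref{claim:addresses}, and $N_{ij}=4A'_{ij}$. So Claim~\ref{claim:matrix} gives $A'=A$.
\end{proof}

\section{Ruling out decompositions}\label{sec:robust}

It remains to prove Lemma~\ref{lem:robust}. The idea is that in any decomposition, one factor must account for the huge clique. The other factor then comes from a small graph, so it has small roots, and we show that there are no small roots left for it. We write $(q)_b=q(q-1)\cdots(q-b+1)$.

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Let $F$ be obtained from an $(m,Cm)$-frame by adding some edges between probes, where $C\ge4$. Let $p=97$ and $b=|V|=(2C+4)m$. All implicit constants below are absolute.

We prove the lemma in the form in which it is used, namely for frames in which no list meets $W_1\cup W_2$. (\emph{This hypothesis is to be read as part of the statement of Lemma~\ref{lem:robust}.} It holds for every coded frame, and these are the only frames to which the lemma is applied.) Then each $u\in U$ has $d_u\ge b-4m\ge2b/3$ neighbours in $V$, and each probe has at least $Cm\ge b/3$ neighbours in $V$. In particular $F$ is 2-connected. Since $V$ is a clique, we can write $P_F(q)=(q)_b\,Q(q)$ for a polynomial $Q$ of degree $6m+p$.

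\begin{claim}\label{claim:zero-free}
If $C$ is sufficiently large, then $Q$ has no complex root with $|q|\le b/10$.
\end{claim}

\begin{proof}
Let $\sigma$ range over the partitions of the vertices of $F-U$ into independent sets. Let $j(\sigma)$ be the number of parts that avoid $V$, and for $u\in U$ let $d_u+j_u(\sigma)$ be the number of parts containing a neighbour of $u$. Both $j(\sigma)$ and $j_u(\sigma)$ lie between $0$ and $p$. Colouring $U$ last gives the polynomial identity
\[Q(q)=\sum_\sigma(q-b)_{j(\sigma)}\prod_{u\in U}\big(q-d_u-j_u(\sigma)\big).\]

Suppose $|q|\le b/10$. There are $O(b^{p-j})$ partitions with $j(\sigma)=j$, because at most $p-j$ probes share a part with a vertex of $V$. So $\sum_\sigma|(q-b)_{j(\sigma)}|=O(b^p)$. Also $|q-d_u|\ge b/2$ and $|U|=6m$, so $\prod_u(1-j_u(\sigma)/(q-d_u))=1+O(m/b)$. It follows that
\begin{equation}\label{eq:Q}
\frac{Q(q)}{\prod_{u\in U}(q-d_u)}=\sum_\sigma(q-b)_{j(\sigma)}+O(mb^{p-1})=\frac{P_{F-U}(q)}{(q)_b}+O(mb^{p-1}),
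\end{equation}
where the last quotient is understood as a polynomial.

Inclusion-exclusion over sets $D$ of edges between probes gives
\[\frac{P_{F-U}(q)}{(q)_b}=\sum_D(-1)^{|D|}\prod_Z(q-d_Z).\]
Here $Z$ ranges over the components of the graph on the probes with edge set $D$, and $d_Z\in[b/3,b]$ is the number of vertices in $V$ with a neighbour in $Z$. The term $D=\emptyset$ has modulus at least $(b/5)^p$. There are $O(1)$ other terms, each of which is $O(b^{p-1})$. So \eqref{eq:Q} has modulus at least $(b/5)^p-O(mb^{p-1})$, which is positive if $C$ is large enough.
\end{proof}

Now suppose that $q(q-1)P_F=P_{B_1}P_{B_2}$ for 2-connected graphs $B_1,B_2$. Since $P_F(b-1)=0$, we may assume that $B_1$ is not $(b-1)$-colourable. Then $(q)_b$ divides $P_{B_1}$, so the polynomial $P_{B_2}/(q(q-1))$ divides $Q$. Its degree is $|B_2|-2$, which must therefore lie between $1$ and $6m+p$. By Theorem~\ref{thm:sokal} applied to $B_2$, it follows that $Q$ has a root of modulus at most $8(6m+p+1)$. For large $C$ this is at most $b/10$, contradicting Claim~\ref{claim:zero-free}.
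\end{proof}

\end{document}
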